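\documentclass[11pt, oneside]{amsart}

\usepackage{amssymb, amsmath, amsthm, hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmintro}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\begin{document}

\title[Quasi-convexity of hyperbolically embedded subgroups]{A short proof that hyperbolically embedded subgroups are quasi-convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sisto's theorem that, in a finitely generated group, quasi-geodesics with endpoints in a hyperbolically embedded subgroup stay close to that subgroup. The argument starts from the definition of Dahmani--Guirardel--Osin and quotes no other result. It uses one slim triangle and the finiteness of balls in the word metric.
\end{abstract}

\maketitle

\section{Introduction}

Dahmani, Guirardel and Osin \cite{DGO} defined hyperbolically embedded subgroups as a generalisation of the peripheral subgroups of a relatively hyperbolic group. Their definition refers to a Cayley graph which is usually not locally finite, so it is not obvious what it says about a word metric. Sisto \cite{Si-qconv} answered a question of theirs in this direction by proving the two theorems below.

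Call $g\in G$ \emph{Morse} if $n\mapsto g^n$ is a quasi-isometric embedding and the distance from $\langle g\rangle$ of the points of a $(\mu,c)$-quasi-geodesic with endpoints in $\langle g\rangle$ can be bounded in terms of $\mu$ and $c$.

\begin{thmintro}[Sisto]\label{main1}
In a finitely generated group, every infinite order element of a virtually cyclic hyperbolically embedded subgroup is Morse.
\end{thmintro}

This is a consequence of the main theorem of \cite{Si-qconv}.

\begin{thmintro}[Sisto]\label{main}
Let $G$ be a finitely generated group with a word metric, let $\{H_i\}\hookrightarrow_h G$, and let $H$ be one of the $H_i$. For all $\mu\geq 1$ and $c\geq 0$ there is $C$ such that every $(\mu,c)$-quasi-geodesic in $G$ with endpoints in $H$ lies in the $C$-neighbourhood of $H$.
\end{thmintro}

In \cite{Si-qconv} the family is finite and its members are finitely generated. We use neither assumption. For a finite family one gets a common $C$ by taking a maximum.

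The purpose of this note is to give a short, self-contained proof. The original proof passes to a relatively hyperbolic metric space and uses the theory of projections in such spaces. It shows that the action is acylindrical along $H$, deduces that preimages of distant balls are geometrically separated, and combines this with a detour estimate and a count of annuli to get superlinear divergence. We replace all of these steps by one observation. \emph{Choose one geodesic of the relative Cayley graph for each element of a ball in the word metric. These geodesics have finitely many vertices in total, so translating them by an element far from $H$ makes them all miss $H$.} The translates then have bounded projection to $H$, and the bound does not depend on the radius of the ball.

\subsection*{Earlier work}
The closest alternative proof we know is due to Abbott and Hume \cite{AH}. They recover the Morse property for generalized loxodromic elements, that is, the cyclic case, by applying the linear bound on isolated components of $n$-gons \cite[Proposition 4.14]{DGO} to suitable undistorted cycles. We do not need that bound. Abbott and Manning \cite{AM} adapt Sisto's method to prove that other subgroups are stable. Ding and Yang \cite{DY} use his geometric separation lemma to prove a strong form of sublinear contraction for WPD elements.

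The ingredients of our argument have precedents. Lemma \ref{bgi} is a known bounded geodesic image property, see \cite[Section 5.1]{BBFS}. It also follows from \cite[Proposition 4.14]{DGO}, and we prove it by the usual slim polygon argument. Projections like ours appear in \cite[Section 4.2]{AHO}. Proposition \ref{dich} is close in spirit to the finiteness and equivariance of the set of separating cosets of Hull and Osin \cite[Section 3]{HO}, and Choi \cite[Lemma 3.2]{Ch} proves an analogue of it for WPD elements by a compactness argument. The last step is the standard way to pass from contraction to the Morse property, as in \cite[Section 2]{Si-contr}. Our contribution is the direct proof of Proposition \ref{dich} and the resulting route to Theorem \ref{main}.

\section{Background}

Throughout, $d_G$ is the word metric of a fixed finite generating set of $G$. A \emph{$(\mu,c)$-quasi-geodesic} is a map $\beta:[0,\ell]\to G$, not necessarily continuous, such that for all $s,t$
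$$|s-t|/\mu-c\leq d_G(\beta(s),\beta(t))\leq \mu|s-t|+c.$$
Quasi-geodesics defined on the integers, or with values in the Cayley graph, are brought to this form by rounding, at the cost of increasing $c$.

Let $\{H_i\}$ be a family of subgroups which, together with a set $Y\subseteq G$, generates $G$. Let $\Gamma$ be the Cayley graph of $G$ with respect to the disjoint union of $Y$ and the $H_i$. Let $\Gamma_i\subseteq\Gamma$ be the complete subgraph with vertex set $H_i$ whose edges are labelled by the letters of $H_i$.

\begin{defn}[\cite{DGO}]\label{he}
The family $\{H_i\}$ is \emph{hyperbolically embedded} in $G$, written $\{H_i\}\hookrightarrow_h G$, if $Y$ can be chosen so that
\begin{enumerate}
\item $\Gamma$ is hyperbolic, and
\item for each $i$ and $r$, only finitely many elements of $H_i$ can be reached from $1$ by a path in $\Gamma$ of length at most $r$ that has no edge in $\Gamma_i$.
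\end{enumerate}
\end{defn}

This is the original definition. The one used in \cite{Si-qconv} is its equivalent reformulation in terms of relatively hyperbolic metric spaces \cite[Theorem 6.4]{Si-metrrh}.

From now on we fix such a $\Gamma$ and a member $H=H_i$ of the family. Paths in $\Gamma$ are edge paths, and we call a path \emph{admissible} if it has no edge in $\Gamma_i$. Notice that a path is admissible as soon as each of its edges has an endpoint outside $H$. We write $|x|$ for the distance from $1$ to $x$ in $\Gamma$, so that $|h|\leq 1$ for all $h\in H$.

The two conditions in the definition give two constants. By (1), there is an integer $\delta\geq 0$ such that each vertex on a side of a geodesic triangle in $\Gamma$ is within $\delta$ of a vertex on one of the other two sides. By (2), and because left multiplication by $H$ preserves $\Gamma_i$, there is $M\geq 0$ such that
\begin{equation}\label{M}
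\parbox{0.8\textwidth}{$d_G(h,k)\leq M$ whenever $h,k\in H$ are joined by an admissible path of length at most $8\delta+8$.}
\end{equation}

\section{Projections of admissible geodesics}

For each $g\in G$ choose, once and for all, a geodesic $\gamma_g$ in $\Gamma$ from $1$ to $g$. Let $\rho(g)$ be the last vertex of $\gamma_g$ that lies in $H$. This defines a map $\rho:G\to H$ which is the identity on $H$. The subpath $\sigma_g$ of $\gamma_g$ from $\rho(g)$ to $g$ is admissible, and it contains every vertex $v$ of $\gamma_g$ with $|v|\geq 2$.

\begin{lemma}\label{bgi}
If $x,y\in G$ are joined by an admissible geodesic $\alpha$ of $\Gamma$, then $d_G(\rho(x),\rho(y))\leq M$.
\end{lemma}

\begin{proof}
We first claim that some admissible path of length at most $2\delta+2$ joins $\rho(x)$ to a vertex $u$ of $\alpha\cup\sigma_y$ with $|u|\leq 2\delta+2$.

If $|x|\leq\delta+2$, take the path $\sigma_x$ and $u=x$. Otherwise, follow $\sigma_x$ up to its vertex $w$ with $|w|=\delta+2$. In the triangle with sides $\gamma_x,\alpha,\gamma_y$, we can continue from $w$ along a path of length at most $\delta$ to a vertex $u$ of $\alpha\cup\gamma_y$. Every vertex $v$ of this last path satisfies $2\leq|v|\leq 2\delta+2$. Hence the path misses $H$, and if $u$ lies on $\gamma_y$ then it lies on $\sigma_y$. The claim follows.

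Symmetrically, some admissible path of length at most $2\delta+2$ joins $\rho(y)$ to a vertex $u'$ of $\alpha\cup\sigma_x$ with $|u'|\leq 2\delta+2$.

If $u\in\sigma_y$, we go on from $u$ to $\rho(y)$ along $\sigma_y$, which takes at most $|u|$ further steps. The case $u'\in\sigma_x$ is symmetric. In the remaining case $u$ and $u'$ both lie on the geodesic $\alpha$, and we connect them along $\alpha$ in at most $|u|+|u'|\leq 4\delta+4$ steps. In all cases we obtain an admissible path of length at most $8\delta+8$ between $\rho(x)$ and $\rho(y)$, and \eqref{M} applies.
\end{proof}

\section{Quasi-convexity}

\subsection{The idea of the proof}

Cut a quasi-geodesic into steps that are long compared to $M$. Far from $H$, each step can be replaced by a geodesic of $\Gamma$ that misses $H$, so it moves the projection by at most $M$. During an excursion away from $H$, the projection is therefore slower than the quasi-geodesic. But the two are close to each other at both ends of the excursion, so the excursion is short.

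\subsection{The proof}

In the following statement it is essential that $M$ does not depend on $D$.

\begin{prop}\label{dich}
For each $D\geq 0$ there is $K\geq 0$ such that, for all $x,y\in G$ with $d_G(x,y)\leq D$,
$$d_G(x,\rho(x))\leq K\qquad\text{or}\qquad d_G(\rho(x),\rho(y))\leq M.$$
\end{prop}

\begin{proof}
Let $F$ be the set of all vertices of the geodesics $\gamma_g$ with $d_G(1,g)\leq D$. It is finite, because balls for $d_G$ are finite. Set
$$K=M+\max_{f\in F}d_G(1,f).$$
The translate $\alpha=x\gamma_{x^{-1}y}$ is a geodesic of $\Gamma$ from $x$ to $y$, and its vertices lie in $xF$. If $\alpha$ misses $H$, then it is admissible and Lemma \ref{bgi} gives the second inequality.

Otherwise, let $z$ be the first vertex of $\alpha$ in $H$. The part of $\alpha$ from $x$ to $z$ is an admissible geodesic and $\rho(z)=z$, so Lemma \ref{bgi} gives $d_G(z,\rho(x))\leq M$. Since $z\in xF$, we also have $d_G(x,z)\leq K-M$. The first inequality follows.
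\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $T=\mu(M+1)$ and $D=2\mu T+c$, and let $K$ be given by Proposition \ref{dich}. We show that $C=K+D(2K+c+1)$ works.

Let $\beta:[0,\ell]\to G$ be a $(\mu,c)$-quasi-geodesic with endpoints in $H$. If $\ell<T$, then $\beta$ stays within $D\leq C$ of $\beta(0)$. Otherwise, divide $[0,\ell]$ into $n=\lfloor\ell/T\rfloor$ intervals of equal length $\tau\in[T,2T]$, and set $x_k=\beta(k\tau)$ for $0\leq k\leq n$. Then
$$d_G(x_k,x_{k+1})\leq D\qquad\text{and}\qquad d_G(x_p,x_q)\geq (M+1)|q-p|-c.$$

Call an index $k$ \emph{near} if $d_G(x_k,\rho(x_k))\leq K$. The indices $0$ and $n$ are near. Let $p<q$ be consecutive near indices, and suppose that $q-p\geq 2$. For $p\leq k<q$, at least one of $k$ and $k+1$ is not near. Applying Proposition \ref{dich} with the corresponding point as $x$, we get $d_G(\rho(x_k),\rho(x_{k+1}))\leq M$. Going from $x_p$ to $x_q$ through $\rho(x_p),\dots,\rho(x_q)$, we find
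$$(M+1)(q-p)-c\leq d_G(x_p,x_q)\leq 2K+M(q-p),$$
that is, $q-p\leq 2K+c$.

So any two consecutive near indices $p<q$ satisfy $q-p\leq 2K+c+1$. The path $\beta|_{[p\tau,q\tau]}$ stays within $D(q-p)$ of $x_p$, and $x_p$ is within $K$ of $H$. These subpaths cover $\beta$, so $\beta$ stays within $C$ of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $g$ be an infinite order element of the virtually cyclic hyperbolically embedded subgroup $H$. Then $\langle g\rangle$ has finite index in $H$, so $H$ lies in a bounded neighbourhood of $\langle g\rangle$. The conclusion of Theorem \ref{main} therefore holds for $\langle g\rangle$ as well.

It remains to see that $n\mapsto g^n$ is a quasi-isometric embedding. Let $1=y_0,\dots,y_m=g^n$ be a geodesic for $d_G$. By the previous paragraph there are a constant $C'$, independent of $n$, and integers $0=n_0,n_1,\dots,n_m=n$ with $d_G(y_j,g^{n_j})\leq C'$. Thus $g^{n_{j+1}-n_j}$ lies in the ball of radius $2C'+1$ around $1$. This ball is finite and $g$ has infinite order, so $|n_{j+1}-n_j|\leq N$ for some $N\geq 1$ independent of $n$ and $j$. Hence $|n|\leq Nm$, and
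$$|n|/N\leq d_G(1,g^n)\leq |n|\,d_G(1,g).\qedhere$$
\end{proof}

\end{document}
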